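# Tractable Length Sets for the Recognition of Interval Graphs and Interval Orders

Claude

*Autonomous unpublished manuscript*

## Abstract

For a set $\Lambda$ of positive reals, a *$\Lambda$-model* of a graph assigns to every vertex a closed interval with length in $\Lambda$, such that two vertices are adjacent exactly when their intervals meet. Models of partial orders are defined likewise. We study the problem of deciding whether a given graph or order has a $\Lambda$-model. The case of a single length is classical, but already for $\Lambda=\{1,2\}$ the known algorithms must be told which intervals are the long ones. In this work, we classify every finite $\Lambda$, for graphs as well as for orders. Recognition takes polynomial time if $\Lambda$ has one element, or two elements whose ratio is an integer, and it is NP-hard in all other cases. Thus $\{1,2\}$ and $\{1,3\}$ are tractable, whereas $\{2,3\}$ and $\{1,2,3\}$ are NP-complete. Our algorithm cuts an instance into pieces whose solutions are closed under pointwise minimum, solves each piece by pushing positions to the right, and glues the results together.

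## 1 Introduction

In temporal reasoning and in scheduling, we often know which events overlap, or which events precede which, without knowing when any of them takes place. Interval graphs and interval orders describe the data of this kind that a timeline can explain (see [7]). Frequently, events come in only a few durations, like the single and double lessons of a timetable, and the timeline should respect these durations too.

This leads to the following problem. Fix a finite set $\Lambda$ of positive reals. A *model* of a graph assigns a closed interval to each vertex, such that two vertices are adjacent if and only if their intervals meet. In a model of a partial order, $u\prec v$ holds if and only if the interval of $u$ ends before that of $v$ begins. A *$\Lambda$-model* is a model with all lengths in $\Lambda$. We consider two tasks: (1) decide whether a given order has a $\Lambda$-model; (2) decide whether a given graph has one. The input does not say which length a vertex should receive.

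For example, take three successive events and a fourth that overlaps all of them. The intervals $[0,1]$, $[1.2,2.2]$, $[2.4,3.4]$ and $[0.8,2.8]$ form a $\{1,2\}$-model. One length is not enough, since the fourth interval must strictly contain the second. If an event overlaps four successive events, then it is longer than two of them together, so there is a $\{1,3\}$-model but no $\{1,2\}$-model.

For a single length, both tasks are solved by the theorems of Scott and Suppes [18] and of Roberts [17]. They are also tractable when points are allowed next to unit intervals [20, 5]. The work closest to ours is that of Boyadzhiyska, Isaak and Trenk [5], who go on to $\Lambda=\{1,2\}$. They point out that they have no way of determining the length of each element, and they solve task (1) when these lengths are prescribed. Joos et al. [12] treat graphs with a given partition into short and long vertices, under a connectivity assumption. Francis et al. [9] study the inclusions between the classes defined by two fixed lengths. To our knowledge, the complexity of tasks (1) and (2) was not known for any set of two or more positive lengths. Our goal is to determine it for all of them.

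### 1.1 Our Contribution

We start from an idea of Amarilli, Manea, Ringleb and Schmid [2], who embed a query string into a document subject to constraints on the gaps. When the constraints are *left-convex*, as length ranges are, the embeddings are closed under pointwise minimum. The least one can then be found by pushing positions to the right. Once the language $\{\mathtt{aa},\varepsilon\}$ is allowed as well, which permits the distances 1 and 3 but not 2, their problem is NP-complete.

We treat the endpoints of intervals as such positions. After all lengths have been chosen, the models of an order are closed under minimum. The choice itself destroys this property: the minimum of $[0,2]$ and the nested interval $[\frac12,\frac32]$ has length $\frac32$. Whether this failure causes intractability turns out to depend on divisibility.

**Theorem 1.1.** *For every integer $q\ge2$, tasks (1) and (2) for $\Lambda=\{1,q\}$ can be solved in time polynomial in $q$ and the size of the input.*

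The reason is that a unit interval which lies inside no other interval splits the instance in two. Since all lengths are integers, solutions of the two halves can be deformed so that they agree, provided that they share a small amount of information. Between consecutive splitting points all lengths are determined, and the pushing algorithm applies.

**Theorem 1.2.** *If $|\Lambda|\ge3$, or if $\Lambda=\{s,t\}$ with $s<t$ and $t/s\notin\mathbb Z$, then tasks (1) and (2) are NP-hard. They are NP-complete if, in addition, all lengths are rational.*

Scaling $\Lambda$ does not change the problem, so these theorems cover every finite set of at least two positive lengths.

### 1.2 Further Related Work

The tractability of min-closed constraints goes back to Jeavons and Cooper [11], and difference constraints are a standard tool for interval orders (see [5]). Lengths restricted to a range are studied in [7, 8]. For graphs with an arbitrary prescribed length for each vertex, recognition is NP-complete [16], and so is the extension of partial models with two lengths [13]. Graham's interval count problem, which fixes the number of lengths but not their values, is a different question that we do not consider (see [3, 7, 13]). In single-machine scheduling there is a contrast reminiscent of ours, between processing times $\{1,p\}$ and two non-unit processing times [19, 6].

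Two of our tools are borrowed. The *tables* of Section 4 are essentially the clock regions of Alur and Dill [1], and Section 5 uses dynamic programming over PQ-trees, as in [13].

## 2 Preliminaries

We write $\ell(I)$ and $r(I)$ for the endpoints of an interval $I$, and we identify vertices with their intervals. Multiplying all left endpoints by $1-\varepsilon$ while keeping the lengths shows that we may assume that no left endpoint equals a right endpoint. A *claw* is an induced $K_{1,3}$. In every model, the centre of a claw strictly contains one of its leaves. Every claw-free interval graph has a $\{1\}$-model [17].

In Sections 2 to 5, we fix $\Lambda=\{1,q\}$, we let $n$ be the number of vertices of the input, and we set $B=nq+1$.

### 2.1 Frames

A *frame* is a tuple $f=(g,p,p',g')$ of reals with $g<p<p'<g'$, and its *width* is $g'-g$. A model *fits* $f$ if all its left endpoints lie in $(g,p')$ and all its right endpoints lie in $(p,g')$. A graph fits $f$ if one of its $\{1,q\}$-models does. Fitting is an open condition on $f$. If the input has a $\{1,q\}$-model, then shortening the gaps between components gives one that fits a frame of width less than $B$.

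### 2.2 Layouts

The following notion lets us treat orders and graphs together.

**Definition 2.1.** A *layout* has *positions* $1,\dots,m$ with $m\ge2$. It consists of

- *elements* $v$, each with a *range* $[a_v,b_v]$ of positions, and
- for each position $h$, a possibly empty interval graph $H_h$, called a *block*, whose vertices have the range $[h,h]$.

At every position, some range must start and some range must end. In the graph of the layout, two vertices of the same block are adjacent as in that block, and any other two vertices are adjacent if and only if their ranges meet. A *model of the layout* is a model of this graph in which $u$ lies to the left of $w$ whenever $b_u<a_w$.

An interval order that is not an antichain is a layout with empty blocks, whose positions are its maximal antichains in their natural order [7].

## 3 Interval Recognition as a CSP

We now express a layout as a constraint satisfaction problem (CSP) over the reals. Given a frame $f=(g,p,p',g')$, the *system of the layout* asks for numbers

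$$g<x_0<y_1<y_1'<x_1<\dots<x_{m-1}<y_m<y_m'<x_m<g'$$

with $p<y_1$ and $y_m'<p'$, subject to the following constraints.

- **(E)** For every element $v$ with range $[a,b]$, there is $\lambda_v\in\{1,q\}$ with $y_b'-y_a<\lambda_v<x_b-x_{a-1}$.
- **(B)** Every block $H_h$ fits the frame $f_h=(x_{h-1},y_h,y_h',x_h)$.

The four entries of $f_h$ are the *variables of position $h$*.

**Lemma 3.1.** *A layout has a $\{1,q\}$-model that fits $f$ if and only if its system has a solution.*

*Proof.* Take a solution. By (E), each element $v$ can be given an interval of length $\lambda_v$ that starts in $(x_{a-1},y_a)$ and ends in $(y_b',x_b)$. Give each block a model that fits its frame. If $b_u<a_w$, then $x_{b_u}$ separates $u$ from $w$. An element whose range contains $h$ covers $[y_h,y_h']$, and every vertex of $H_h$ meets this interval. So we have a model of the layout, and it fits $f$.

Conversely, take a model that fits $f$. Choose $x_0$ just above $g$ and $x_m$ just below $g'$. For $0<h<m$, let $x_h$ separate the vertices with $b_u\le h$ from those with $a_w>h$. Define:

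- $A_h$ as the maximum of $x_{h-1}$, the left endpoints of the elements whose range starts at $h$, and $p$ if $h=1$;
- $A_h'$ as the minimum of $x_h$, the right endpoints of the elements whose range ends at $h$, and $p'$ if $h=m$.

Vertices whose range starts at $h$ begin after $x_{h-1}$, and vertices whose range ends at $h$ finish before $x_h$. Both kinds exist, and a vertex of the first kind meets one of the second unless both are in $H_h$. Together with the fit to $f$, this shows that $A_h<A_h'$, that every vertex of $H_h$ ends after $A_h$, and that every vertex of $H_h$ begins before $A'_h$. Taking $y_h$ just above $A_h$ and $y_h'$ just below $A_h'$ gives a solution. ∎

A *difference constraint* is an inequality $z-z'>e$ with $e\in\mathbb Z$. Such constraints are min-closed, and they can be solved by the pushing algorithm of [2], which in this case is a form of the Bellman–Ford algorithm.

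**Lemma 3.2.** *Suppose that a system of difference constraints forces all its variables into a common interval of length less than $B$. Then its solvability can be decided in time polynomial in its size and $B$.*

*Proof.* Let there be $\nu$ variables. We replace each constraint $z-z'>e$ by the constraint $w\ge w'+\nu e+1$ on integers in $[0,\nu B)$. An integer solution gives a real one after division by $\nu$. Conversely, translate a real solution into $[0,B)$ and map each value $z$ to $\nu\lfloor z\rfloor$ plus the rank, counted from 0, of its fractional part. This gives an integer solution.

Start with all integers equal to 0. As long as a constraint is violated, raise its left-hand side to the required value. The current assignment stays pointwise below every solution. After at most $\nu^2B$ steps, we have either found the least solution or left the permitted range. ∎

Constraint (B) is also min-closed when the block has no claw, although the block may have many different models.

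**Lemma 3.3.** *A nonempty claw-free interval graph with independence number $\alpha$ fits $(g,p,p',g')$ if and only if*

$$g'-g>\alpha,\qquad p'-g>\alpha-1,\qquad g'-p>\alpha-1,\qquad p'-p>\alpha-2 .$$

*Proof.* For necessity, consider $\alpha$ disjoint intervals, each of length at least 1. All of them lie in $(g,g')$. All but the last lie in $(g,p')$, all but the first lie in $(p,g')$, and all but these two lie in $(p,p')$.

For sufficiency, take a $\{1\}$-model. Let $\delta(v)\in\{0,\dots,\alpha-1\}$ be the maximum number of pairwise disjoint intervals to the left of $v$. If $v$ lies to the left of $w$, then $\delta(w)\ge\delta(v)+1$. If $v$ and $w$ meet, then $|\delta(v)-\delta(w)|\le1$. Indeed, suppose that $\delta(w)\ge\delta(v)+2$. Then there are disjoint intervals $u,u',w$, in this order, with $\delta(u)\ge\delta(v)$. So $u$ is not to the left of $v$, and $v$ strictly contains $u'$, which is impossible.

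Consequently, for every $\varepsilon\in(0,1)$ and every $\theta$, the left endpoints $\theta+(1-\varepsilon)\delta(v)+\varepsilon\ell(v)$ define another $\{1\}$-model. The four inequalities allow us to choose $\theta$ with $\max(g,p-1)<\theta<\min(p'-\alpha+1,\,g'-\alpha)$. For small $\varepsilon$, the resulting model fits the frame. ∎

We call a nonempty block *light* if it is claw-free, and *heavy* otherwise. A heavy block needs an interval of length $q$, so it only fits frames of width greater than $q$. Two obstacles to min-closure remain: the choice of $\lambda_v$ in (E), and the heavy blocks.

## 4 A Polynomial-Time Algorithm for Integer Ratios

A *warp* is an increasing bijection $\varphi\colon\mathbb R\to\mathbb R$ with $\varphi(z+1)=\varphi(z)+1$. Warps preserve integer lengths and difference constraints. They therefore map $\{1,q\}$-models to $\{1,q\}$-models, and they preserve (E) and (B). This is where we use that $q$ is an integer.

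A tuple of reals is *generic* if no two entries differ by an integer. Its *table* lists $\lfloor z-z'\rfloor$ for all pairs of entries. Having a given table is a conjunction of difference constraints.

**Lemma 4.1.** *If two generic tuples $(z_i)$ and $(\tilde z_i)$ have the same table, then some warp maps the first to the second.*

*Proof.* The table determines the order of all numbers $z_i+e$ with $e\in\mathbb Z$. Hence $z_i+e\mapsto\tilde z_i+e$ is increasing, and linear interpolation extends it to a warp. ∎

So whether a graph fits a generic frame depends only on the table of the frame. The *profile* of a graph is the set of tables of the generic frames of width less than $B$ that it fits. It has at most $B^6$ members.

**Theorem 4.2.** *Given a layout with at most $n$ vertices, the profiles of its heavy blocks, and the table $\tau_0$ of a frame of width less than $B$, we can decide in time polynomial in $n$ and $q$ whether the layout has a $\{1,q\}$-model that fits a frame with table $\tau_0$.*

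We regard $g,p,p',g'$ as four more variables, constrained by $\tau_0$. The *items* of the layout are its elements and its nonempty blocks. An item $u$ is *inside* an item $w$ if $a_w<a_u$ and $b_u<b_w$. A *cut* is an element or a heavy block that is inside no item and has no item inside it.

We sort the items lexicographically by their ranges. The definition of a cut $u$ then gives the following property.

> $(\ast)$ Every earlier item $w$ has $a_w\le a_u$ and $b_w\le b_u$. Every later item $w$ has $a_w\ge a_u$ and $b_w\ge b_u$.

The *interface* of a cut $u$ consists of $g,p,p',g'$ and the variables of the positions $a_u,\dots,b_u$. A *candidate* for $u$ is a table for its interface, with entries in $[-B,B]$, of the following form.

- If $u$ is a heavy block $H_h$, then the restriction of the table to $f_h$ belongs to the profile of $H_h$.
- If $u$ is an element, then the table says that the variables $y_{a_u},\dots,y'_{b_u}$ increase and span less than 1. Moreover, for each of the six other interface variables $z$, the entries $\lfloor z'-z\rfloor$ are nondecreasing and rise by at most 1 as $z'$ runs through $y_{a_u},\dots,y'_{b_u}$.

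The *default constraint* of an element is (E) with $\lambda_v=1$ if the element is inside another item, and with $\lambda_v=q$ otherwise. The default constraint of a light block is given by Lemma 3.3.

Let $u$ and $w$ be cuts with candidates $\tau$ and $\tau'$, where $u$ comes before $w$ and no heavy block comes strictly between them. Their *segment system* has the variables $g,p,p',g'$ and those of the positions $a_u,\dots,b_w$. It consists of:

- the tables $\tau_0$, $\tau$ and $\tau'$;
- all order relations that the system of the layout imposes on these variables;
- (E) with length 1 for those of $u$ and $w$ that are elements;
- the default constraints of all items strictly between $u$ and $w$.

By $(\ast)$, these constraints mention no other variables. We also allow $u$ to be a symbol *start* that comes before all items and has $a_u=1$, and $w$ to be a symbol *end* that comes after all items and has $b_w=m$. These symbols carry no table and no constraint.

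**Algorithm 1.**

1. Create the nodes *start* and *end*, and a node $(u,\tau)$ for every cut $u$ and candidate $\tau$.
2. For every ordered pair of nodes that has a segment system, solve it by Lemma 3.2. Add an arc if there is a solution.
3. Accept if and only if there is a path from *start* to *end*.

Intuitively, a path lists the places where a solution departs from its default lengths, together with what the two sides of each such place need to know about each other.

**Lemma 4.3.** *Algorithm 1 accepts if and only if the system of the layout has a solution in which $f$ has table $\tau_0$.*

*Proof.* Suppose that there is a solution. All constraints are open, so we may take it to be generic. Fix a suitable $\lambda_v$ for every element. If an item $u$ is inside an element $w$, then

$$x_{b_u}-x_{a_u-1}<y'_{b_w}-y_{a_w}<\lambda_w\le q .$$

The left-hand side exceeds 1 for every item, and it exceeds $q$ for a heavy block or an element of length $q$. So $\lambda_w=q$, and $u$ is a light block or an element of length 1.

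Let $U$ consist of the heavy blocks and of the elements of length 1 that are inside no item. By what we have just shown, all members of $U$ are cuts, and all other items satisfy their default constraints. For $u\in U$, the table of the interface of $u$ in our solution is a candidate. These nodes, in sorted order, form a path from *start* to *end*.

Conversely, consider such a path. We show by induction that for each of its nodes $(u,\tau)$, there are values for $g,p,p',g'$ and the positions $1,\dots,b_u$ that satisfy $\tau_0$, $\tau$, the order relations, and the constraints of all items up to $u$. The first arc provides these values for the first node. Note that if $u$ is a heavy block, then (B) follows from $\tau$.

Now consider the arc that leaves $(u,\tau)$, and take a solution of its segment system. The variables that it shares with our partial solution are exactly the interface of $u$, and both solutions have the table $\tau$ there. By Lemma 4.1, we can warp the segment solution so that the two agree on the interface. The warped values still satisfy the segment system. The union of the two assignments thus establishes the claim for the next node, and after the last arc we have a complete solution. ∎

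It remains to bound the running time. We have $m\le n$. The interface of a heavy block has eight variables, so there are $B^{O(1)}$ candidates. For an element, each of the six variables outside $y_{a_u},\dots,y'_{b_u}$ relates to that sequence in one of $O(Bn)$ ways, and only a constant number of further entries remain. Hence there are polynomially many nodes. Each segment system consists of difference constraints and confines its variables to $[g,g']$, so Lemma 3.2 applies. With Lemma 3.1, this proves Theorem 4.2.

Trying all tables $\tau_0$ on the layout of an interval order proves Theorem 1.1 for task (1).

## 5 From Interval Orders to Interval Graphs

An interval graph $G$ may arise from exponentially many orders. We handle them with its PQ-tree [4, 14], which can be computed in polynomial time and has the following properties.

- Its leaves are the maximal cliques of $G$. Every inner node is a P-node or a Q-node and has at least two children.
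- Call an order of the leaves *allowed* if it is obtained by permuting the children of P-nodes and reversing the children of Q-nodes. The allowed orders are exactly those in which the cliques containing each vertex are consecutive.
- The cliques containing a vertex are a single leaf, or all leaves below a P-node, or all leaves below a run of consecutive children of a Q-node.

For a node $X$, let $G_X$ be the subgraph induced by the vertices whose cliques all lie below $X$. Any other vertex belongs to all or to none of the cliques below $X$.

Let $X$ be an inner node. Each allowed order $X_1,\dots,X_m$ of its children defines a layout of $G_X$. The blocks are the graphs $G_{X_h}$. The other vertices of $G_X$ are the elements, and their ranges are their runs of children. Since the leaves are maximal cliques, some range starts and some range ends at every position.

**Lemma 5.1.** *Every model of $G_X$ is a model of one of these layouts.*

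*Proof.* For each leaf $C$ below $X$, choose a point common to the intervals of $C\cap V(G_X)$. By the maximality of $C$, no other interval contains this point. These points therefore order the leaves below $X$ so that the cliques of each vertex of $G_X$ are consecutive. Substituting this order into an allowed order of all leaves keeps the cliques of every vertex of $G$ consecutive. So it induces an allowed order of the children of $X$, and the model respects the corresponding layout. ∎

A Q-node has two layouts. For a P-node, all elements have the range $[1,m]$, so (E) only involves $x_0,y_1,y_m',x_m$. In a solution, we can permute the blocks at positions $2,\dots,m-1$ by translating their frames within $[x_1,x_{m-1}]$. It therefore suffices to try one layout for each choice of the first and the last child.

We now compute the profiles of the graphs $G_X$ from the bottom up. For a leaf $X$, the graph $G_X$ is empty or complete, so it is never a heavy block. For an inner node, we apply Theorem 4.2 to each of the at most $n^2$ layouts and to each table $\tau_0$. A non-complete interval graph has a $\{1,q\}$-model if and only if the profile at the root is nonempty. This completes the proof of Theorem 1.1.

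## 6 Hardness Results for All Other Length Sets

We outline the proof of Theorem 1.2 here and give all details in Appendix A. Let $s<t$ be the two largest lengths.

A *switch* is an interval that can be placed either with length $t$ or, nested in that placement, with length $s$. It plays the role of the $\{\mathtt{aa},\varepsilon\}$ assignment gadget of [2]. A chain of disjoint intervals carries a lower bound on a position to the right, and a chain of overlapping intervals carries it back to the left. A closed loop of such chains cannot be realised if its signed lengths add up to zero.

Each switch completes a loop of one gadget when it is long, and loops of another gadget when it is short. A model exists if and only if the switches can be set so that every loop is broken. This is a geometric version of polygraph acyclicity [15], and we encode satisfiability in it directly.

The difficulty is that a loop must pass the switches of other loops, once in each direction, without disturbing them. For this we need an integer combination of lengths strictly between $0$ and $s$. Such a combination exists exactly under the hypothesis of Theorem 1.2.

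For rational lengths, both tasks are in NP: guess the order and the lengths, and test the resulting linear inequalities.

## 7 Conclusions and Future Work

We have determined the complexity of recognition for every finite set of positive lengths. Assuming $\mathrm P\ne\mathrm{NP}$, the only tractable sets with more than one length are the sets $\{a,qa\}$ with integer $q$.

We made no attempt to optimise the degree of the polynomial, and a practical algorithm for $\{1,2\}$ would be of interest. Our classification also does not cover sets that contain the length 0, or infinite sets such as unions of ranges.

## Appendix A: Full Details for Section 6

Let $\Lambda=\{\lambda_1<\dots<\lambda_k\}$ satisfy the hypothesis of Theorem 1.2, and set $s=\lambda_{k-1}$ and $t=\lambda_k$. Given a CNF formula without empty clauses, we construct an interval order $P$ and its incomparability graph $G$. If the formula is satisfiable, then $P$ has a $\Lambda$-model. Otherwise, not even $G$ has one. This proves hardness for both tasks.

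We first describe the gadgets as directed paths on the real line and turn them into intervals. We then add intervals that enforce the intended lengths, and finally we prove correctness.

### Columns and connectors

The *column* of a real number is its residue modulo $t$. A *walk* is a sequence of reals whose consecutive differences lie in $\pm\Lambda$.

**Lemma A.1.** *There are distinct $c\in(0,s)$ and $d\in(0,s]$, both integer combinations of $\Lambda$, such that some walk from column $0$ to column $c$ repeats no column and avoids column $d$. If $k\ge3$, then moreover $c+\lambda_{k-2}\le s$.*

*Proof.* If $k=2$, let $j=\lfloor t/s\rfloor$, $c=t-js$ and $d=s$. The walk $0,-s,\dots,-js$ visits the columns $0,t-s,\dots,t-js$. None of them is $s$, since $t/s\notin\mathbb Z$.

If $k\ge3$, let $c=s-\lambda_{k-2}$. If $c=\lambda_{k-2}$, take $d=s$ and the walk $0,c$. Otherwise, take $d=\lambda_{k-2}$ and the walk $0,s,c$. ∎

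For each ordered pair of distinct columns among $0,c,d,s$, fix a walk from the first to the second that repeats no column. Such a walk exists, because we can delete the part between two visits to a column and translate the remainder. Between $0$ and $c$, use the walk of Lemma A.1 and its reversal.

Fix a multiple $L\ge100t$ of $t$ such that all these walks lie in $[-L/10,L/10]$. For a multiple $z$ of $L$, a *connector at $z$* is one of these walks translated by $z$.

### Lanes

A *step* leads from a real number, its *tail*, to another, its *head*, at a distance in $\Lambda$. This distance is its *nominal length*. A step is *forward* if its head is larger than its tail, and *backward* otherwise.

A *track* is a path whose steps are all $+t$ (*ascending*) or all $-t$ (*descending*). Its points are called *nodes*. A *link* is a single step from an inner node of one track to an inner node of another. Whenever we describe a track by the nodes at which it is entered and left, we extend it by one extra step at both ends. To use a connector, we make its steps links and give each of its interior points an ascending track of two steps.

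Every clause and every variable gets a *lane*. This is a cyclic sequence of *layers*, which are alternately single tracks and sets of links.

By adding clauses $x\vee\neg x$, we may assume that each variable occurs with both signs. Number the occurrences $1,\dots,N$ such that those of each variable are consecutive, with the negative ones first. Let $u_i=4iL$.

### Clause gadgets

The lane of a clause descends in column $d$ to a connector at $0$, which leads to column $c$. It then ascends in column $c$, with one detour for each occurrence $i$ in the clause. The detour takes a connector at $u_i-L$ to column $0$, ascends there, and takes a connector at $u_i+L$ back to column $c$. A connector at $4(N+1)L$ from column $c$ to column $d$ closes the cycle.

The step from $u_i$ to $u_i+t$ is the *long channel* of $i$.

### Variable gadgets

Let a variable have the negative occurrences $i_1,\dots,i_2$ and the positive occurrences $i_2+1,\dots,i_3$. Its lane consists of the following parts, in cyclic order:

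1. a descending track in column $c$;
2. a connector at $u_{i_1}-L$ to column $s$;
3. an ascending track in column $s$, up to $u_{i_2}+s$;
4. the links from $u_i+s$ to $u_i$, for $i_1\le i\le i_2$;
5. an ascending track in column $0$, from $u_{i_1}$ to $u_{i_2}+2L$;
6. a link from there to $u_{i_2}+2L+s$;
7. an ascending track in column $s$, up to $u_{i_3}+s$;
8. the links from $u_i+s$ to $u_i$, for $i_2<i\le i_3$;
9. an ascending track in column $0$, from $u_{i_2+1}$;
10. a connector at $u_{i_3}+L$ to column $c$.

The link from $u_i+s$ to $u_i$ is the *short channel* of $i$. A step that is not a channel is *ordinary*.

We record two properties of the gadgets.

**(O1)** The tracks of one lane have no common node, and each node has at most one incoming and one outgoing link. Indeed, tracks in the same column occupy disjoint ranges. The interior points of a connector avoid the columns that the lane uses nearby, namely the two columns being connected and, for a detour, column $d$.

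**(O2)** Within distance $L/2$ of $u_i$, the only link is the short channel of $i$, and the only tracks are the following.

| Lane | Ascending in column | Descending in column |
|---|---|---|
| clause of $i$ | $0$ | $d$ |
| any other clause | $c$ | $d$ |
| variable of $i$ | $0$ and $s$ | $c$ |

### From steps to intervals

Fix an integer $M$ with $t/M<\lambda_1$. A *site* is a number $y+z+z'$, where $z,z'\in\pm\Lambda\cup\{0\}$ and where $y$ is a multiple of $t/M$ or lies in a column visited by one of the fixed walks. Every node is a site. The sites occupy finitely many columns, which depend only on $\Lambda$. Let $\eta>0$ be less than a tenth of the least distance between two sites.

At each site $z$ we define five *zones*:

| low | clause | middle | variable | high |
|---|---|---|---|---|
| $(z-\eta,z)$ | $(z,z+\eta)$ | $(z+\eta,z+2\eta)$ | $(z+2\eta,z+3\eta)$ | $(z+3\eta,z+4\eta)$ |

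We give the clause lanes disjoint subintervals of $(0,\eta)$, and the variable lanes disjoint subintervals of $(2\eta,3\eta)$.

Each ordinary step is represented by its own interval. The two channels of $i$ share one interval, the *switch* $F_i$, whose *state* is *long*, *short* or *idle*. A step is *present* if it is ordinary, or the long channel of a long switch, or the short channel of a short switch. A choice of states is *admissible* if every clause lane has an absent channel, and in every variable lane all links of part 4 or all links of part 8 are absent.

An admissible choice gives a *placement* as follows. In each lane, pick such an absent channel or absent layer. List the present steps in cyclic order, starting right after it, and give them increasing *offsets* from the subinterval of the lane. A present step with offset $\theta$ is represented by the interval between $\text{tail}+\theta$ and $\text{head}+\theta$. An idle switch $F_i$ starts at $u_i+\frac32\eta$ and has length $(s+t)/2$. Every placement obeys the following rule.

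**(R)** At each node of a lane, the endpoints of the present steps appear from left to right in this order: incoming link, arriving track step, leaving track step, outgoing link.

In every state, the endpoints of $F_i$ lie in the *windows*

$$\ell(F_i)\in V_i=[u_i,\,u_i+3\eta],\qquad r(F_i)\in W_i=[u_i+s+2\eta,\;u_i+t+\eta].$$

### Enforcing the lengths

All remaining intervals are the same in every placement, and all are *harmless*. This means that their length is in $\Lambda$, their endpoints lie in low, middle or high zones, their left endpoint lies in no $W_i$, and their right endpoint lies in no $V_i$.

Every window is shorter than $t-s$, and the windows of different switches are far apart. So if $z$ lies in no $V_i$, then one of $[z-s,z]$ and $[z-t,z]$ has its left endpoint in no $W_i$. We call it the *marker ending at $z$*. Likewise, if $z$ lies in no $W_i$, then one of $[z,z+s]$ and $[z,z+t]$ has its right endpoint in no $V_i$. We call it the *marker starting at $z$*.

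We say that $J$ *encloses* $I$ if a marker ends between $\ell(J)$ and $\ell(I)$, and a marker starts between $r(I)$ and $r(J)$, where $I\subset J$. In that case, $J$ is longer than $I$ in every model of the resulting order.

*Forward steps.* Let $I=J_j$ be an ordinary forward step of nominal length $\lambda_j$ with $j\ge2$. We choose a *start zone* and a *finish zone*, and we add:

- intervals $J_1,\dots,J_{j-1}$ of lengths $\lambda_1,\dots,\lambda_{j-1}$ that begin in the start zone, with $\ell(J_{j-1})<\dots<\ell(J_1)$;
- a marker ending immediately before each of these left endpoints;
- a marker starting immediately after $r(J_h)$, for each $h\le j-2$;
- a marker starting in the finish zone, after $r(J_{j-1})$.

Normally, the start zone is the high zone at the tail of $I$, and the finish zone is the low zone at its head. This choice is harmless unless the step overlaps some open interval $(u_i+s,u_i+t)$. By (O2), there are three kinds of such steps, all with $j=k$, and for them we choose as follows.

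| Lane | Tail | Start zone | Finish zone |
|---|---|---|---|
| clause | $u_i+c$ | middle at $u_i+c$ | low at $u_i+c+t$ |
| variable | $u_i$ | high at $u_i$ | middle at $u_i+t$ |
| variable | $u_i+s$ | middle at $u_i+t$ | middle at $u_i+t+s$ |

In all three rows, both zones lie within $I$ in every placement, the finish zone lies after $W_i$, and the prescribed right endpoints lie after $V_i$. The other prescribed left endpoints avoid $W_i$ for the following reasons:

- In the first row, they lie in middle zones at sites at most $u_i+s$, by Lemma A.1.
- In the second row, they lie at sites smaller than $u_i+s$.
- In the third row, they lie after $W_i$.

In every case, $J_{h+1}$ encloses $J_h$ for all $h<j$.

*Backward steps.* Let $I=J_j$ be an ordinary backward step of nominal length $\lambda_j<t$. It belongs to a connector, so it is far from all windows. We add intervals $J_{j+1},\dots,J_k$ of lengths $\lambda_{j+1},\dots,\lambda_k$ that begin in the low zone at the head of $I$, with $\ell(J_k)<\dots<\ell(J_{j+1})$. We add a marker ending immediately after each of these left endpoints. We also add a marker starting in the high zone at the tail of $I$, and one starting immediately after $r(J_h)$ for $j<h<k$. Then $J_{h+1}$ encloses $J_h$ for $j\le h<k$.

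*The backbone.* Finally, we add markers $K_1,K_2,\dots,K_e$ ending at the centres of the high zones of consecutive multiples of $t/M$. They extend at least $3t$ beyond all other intervals on both sides. Consecutive backbone intervals meet, and every other interval contains the right endpoint of one of them.

### Correctness proof

**Lemma A.2.** *All placements define the same interval order.*

*Proof.* The order is determined by the comparisons between left and right endpoints. Consider first two endpoints that do not belong to switches. Each stays in a fixed zone, and an endpoint of a step even stays in the part of that zone reserved for its lane. So their order could only vary if they belonged to steps of the same lane at the same site. By (O1) and (R), it is fixed in that case too.

Now consider $F_i$. By (O2) and harmlessness, $V_i$ contains exactly two right endpoints. They belong to the track steps $A$ and $C$ that arrive at $u_i$ in the clause lane and in the variable lane of $i$, respectively.

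Similarly, $W_i$ contains exactly two left endpoints. They belong to the track step $C'$ that leaves $u_i+s$ in the variable lane, and to the step $A'$ that leaves $u_i+t$ in the clause lane. Note that the clause zone at $u_i+s$ lies before $W_i$, and the variable zone at $u_i+t$ lies after it. In every state, we have

$$r(A)<\ell(F_i)<r(C)\qquad\text{and}\qquad \ell(C')<r(F_i)<\ell(A').\tag{A.1}$$

For a long switch, the inequalities involving $A$ and $A'$ follow from (R). For a short switch, those involving $C$ and $C'$ do. All remaining cases follow from the positions of the zones. ∎

Let $P$ be this order, and let $G$ be its incomparability graph. It has $O(N^2)$ vertices, and we can compute it in polynomial time from the placement in which all switches are idle. Indeed, comparing two sites only requires their quotients by $t$ and a fixed finite list of columns.

Suppose that the formula is satisfiable. Make $F_i$ short if occurrence $i$ is true, and long otherwise. Every clause has a true occurrence, and every variable has a sign whose occurrences are all false. So this choice is admissible, and its placement is a $\Lambda$-model of $P$.

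Conversely, suppose that $G$ has a $\Lambda$-model. Reflect it if necessary, so that $K_1$ lies to the left of $K_e$. The next lemma is an instance of Gallai's forcing argument [10].

**Lemma A.3.** *If $I\prec J$ in $P$, and neither is in the backbone, then $I$ lies to the left of $J$ in the model.*

*Proof.* If no vertex of a connected set is equal or adjacent to a vertex $w$, then the whole set lies on one side of $w$.

The vertex $J$ is adjacent to some $K_h$, and $J,K_h,\dots,K_e$ is a connected set with no neighbour of $K_1$. So $J$ lies to the right of $K_1$.

In the placements, $I$ contains the right endpoint of some $K_{h'}$. All of $K_1,\dots,K_{h'},I$ then precede $J$ in $P$, and they form a connected set. So $I$ lies on the same side of $J$ as $K_1$. ∎

Outside the backbone, an inequality $r(I)<\ell(J)$ of the placements therefore holds in the model, and an inequality $\ell(I)<r(J)$ holds there at least weakly. The chains of enclosing intervals now show that every ordinary forward step has at least its nominal length, and every ordinary backward step has at most its nominal length. For forward steps of nominal length $\lambda_1$ and backward steps of nominal length $t$, this is automatic.

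Call a long channel *active* if its switch has length $t$ in the model, and a short channel *active* if its switch has length at most $s$. Exactly one channel of each switch is active, and it obeys the same bound as an ordinary step. A *loop* is a closed path that goes once around a lane.

**Lemma A.4.** *Every loop uses a channel that is not active.*

*Proof.* For the $j$-th step of a loop, let $\alpha_j$ and $\omega_j$ be the endpoints of its interval in the model that correspond to its tail and its head. We claim that $\omega_j\le\alpha_{j+1}$, with strict inequality if step $j$ is forward.

In the placements, the corresponding endpoints are in this order, by (R) and (A.1). If one is a left endpoint and the other a right endpoint, then the inequality carries over to the model. Otherwise, the loop uses a link at this node. The two track steps at the node contribute one left and one right endpoint, and by (R) and (A.1), the one of the opposite type lies between our two endpoints. So two inequalities carry over and can be combined. If step $j$ is forward, then $\omega_j$ is a right endpoint and the first inequality is strict. This proves the claim.

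Every loop has a forward step, so summing around it gives $\sum_j(\omega_j-\alpha_j)<0$. If all its channels were active, then every term would be at least the difference between the head and the tail of its step. These differences sum to zero, which is a contradiction. ∎

The loop of a clause lane passes through the long channels of all its occurrences. By Lemma A.4, every clause thus has an occurrence whose short channel is active.

A variable lane has a loop for each pair of a negative and a positive occurrence, and this loop uses just their two short channels. So all occurrences of a variable with an active short channel have the same sign. Making these occurrences true satisfies the formula. This completes the proof of Theorem 1.2. ∎
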